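\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Inference in Ising models on dense regular graphs:\\ a short proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Xu and Mukherjee on Ising models on dense regular graphs. These theorems identify the limit experiment, the limit laws of the likelihood and pseudo-likelihood estimators, and the local power of three tests, at low temperature and at the critical point. Our argument works directly under the Ising measure and treats the two regimes together. A Gaussian determinant bounds the partition function up to a power of $n$, and a one-spin integration by parts then gives all the limit laws. There is no comparison with the Curie--Weiss model, and no earlier estimate for Ising models is used.
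\end{abstract}

\section{Introduction}

Suppose that one observes a single sample from an Ising model with known coupling matrix, and wants to infer the inverse temperature $\theta$. Rates of estimation are known in considerable generality (see \cite{BM,Cha}), but limit distributions are harder to obtain. For the complete graph, the limit law of the maximum likelihood estimator goes back to \cite{CG}. Xu and Mukherjee \cite{XM} treated all dense regular graphs with a spectral gap. They proved that the model is locally asymptotically normal for $\theta>1$, found a quartic limit experiment at $\theta=1$, and determined the behavior of the standard estimators and tests in both cases. Later work gives Gaussian and Gaussian mixture limits for pseudo-likelihood estimators in general random fields (\cite{Deb}), and limit experiments for inhomogeneous random graphs at high temperature (\cite{MBCB}). We know of no second proof of the full results of \cite{XM}.

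The proof in \cite{XM} first solves the problem for the Curie--Weiss model, and then transfers the answer by contiguity. This requires the ratio of two partition functions up to a factor $1+o(1)$, and draws on several estimates from \cite{DM}. In this paper we show that it is enough to know the partition function up to a \emph{power of $n$}, which takes only a few lines. That crude bound confines the sample to a set on which Taylor expansions are accurate. On this set, the conditional law of one spin given the others determines the limit distributions.

\section{Main results}

Sections \ref{sec:setup}--\ref{sec:test} describe the setting of \cite{XM}. The theorems are stated in section \ref{sec:results} and illustrated in section \ref{sec:ex}. Section \ref{sec:contrib} compares the two proofs and records the origin of the ideas used here.

\subsection{Formal set up}\label{sec:setup}

For a symmetric $n\times n$ matrix $J$ and $\theta\in\R$, put
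\[
Z_n(\theta,J):=\log\sum_{\x\in\{-1,1\}^n}e^{\frac\theta2\x^TJ\x},\qquad
\P_{\theta,J}(\X=\x):=e^{\frac\theta2\x^TJ\x-Z_n(\theta,J)}.
\]
We observe $\X\sim\P_{\theta,Q_n}$. The matrix $Q_n$ is symmetric with zero diagonal, and there are finite constants $C_w\ge1$ and $\gamma$ such that
\begin{equation}\label{eq:Q}
Q_n\one=\one,\qquad 0\le Q_n(j,k)\le \frac{C_w}{n},\qquad \|Q_n\|_F\to\gamma .
\end{equation}
We write
\[
\bar x:=\frac1n\sum_{j=1}^nx_j,\qquad t_j:=(Q_n\x)_j,\qquad B:=Q_n-\frac1n\one\one^T,
\]
so that $B\one=0$. The symbol $\preceq$ denotes the positive semidefinite order.

\subsection{Graphon convergence}

A graphon is a symmetric measurable function $f:[0,1]^2\to[0,C_w]$. The cut distance between graphons is
\[
\delta_\square(f,g):=\inf_\iota\sup_{E,E'\subset[0,1]}\Big|\int_{E\times E'}\big[f(u,v)-g(\iota(u),\iota(v))\big]\,du\,dv\Big|,
\]
where $\iota$ ranges over measure preserving maps of $[0,1]$. The eigenvalues of $f$ are those of the integral operator with kernel $f$, counted with multiplicity. Their squares sum to $\|f\|_2^2$. We use one result from graph limit theory (\cite[Theorem 11.54]{Lov}):

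\begin{quote}
If $\delta_\square(f_n,f)\to0$, then for each $k$ the $k$th largest positive eigenvalue of $f_n$ converges to that of $f$, and so does the $k$th smallest negative eigenvalue. Here finite lists are padded with zeros.
\end{quote}

The graphon $f_n(u,v):=nQ_n(\lceil nu\rceil,\lceil nv\rceil)$ has the same nonzero eigenvalues as the stochastic matrix $Q_n$. Hence any limit $f$ has largest eigenvalue $\lambda_1=1$. Call its other eigenvalues $\lambda_2,\lambda_3,\dots$. As in \cite{XM}, we assume
\begin{equation}\label{eq:cut}
\delta_\square(f_n,f)\to0,\qquad \sup_{j\ge2}\lambda_j<1 .
\end{equation}
The eigenvalue $-1$ is allowed. Set $\kappa:=\gamma^2-\|f\|_2^2$, which is non-negative by Fatou's lemma.

The spectrum of $B$ is that of $Q_n$ with one eigenvalue $1$ replaced by $0$. So there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:gap}
B\preceq\rho I\quad\text{for all large }n .
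\end{equation}
Moreover, for every continuous $g:\R\to\mathbb C$ with $|g(u)|\le|u|^3$,
\begin{equation}\label{eq:spec}
\tr g(B)\to\sum_{j\ge2}g(\lambda_j).
\end{equation}
This follows by dominated convergence, since the $k$th eigenvalue of $B$ of either sign has modulus at most $C_w/\sqrt k$.

\subsection{Limits of experiments}

Fix $\theta_0\ge1$. For $h\in\R$ let
\[
\theta_{n,h}:=\theta_0+\frac h{\sqrt n},\qquad \P_{n,h}:=\P_{\theta_{n,h},Q_n},
\]
and let $\E_{n,h}$ be the corresponding expectation. We write $\{\P_{n,h}\}_{h\in\R}\stackrel{\rm Exp}{\to}\{P_h\}_{h\in\R}$ if, for every $h_0$, the finite dimensional laws of $(d\P_{n,h}/d\P_{n,h_0})_{h\in\R}$ under $\P_{n,h_0}$ converge to those of $(dP_h/dP_{h_0})_{h\in\R}$ under $P_{h_0}$ (see \cite[Chapter 9]{vdV}).

\subsection{Estimation of $\theta$}

The maximum likelihood estimator $\hat\theta_n^{MLE}$ and Besag's maximum pseudo-likelihood estimator $\hat\theta_n^{MPLE}$ (\cite{Bes}) are the maximizers over $\theta\in\R$ of
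\[
\frac\theta2\X^TQ_n\X-Z_n(\theta,Q_n)\qquad\text{and}\qquad
\theta\,\X^TQ_n\X-\sum_{j=1}^n\log\cosh(\theta t_j)
\]
respectively. An estimator is said to exist if there is a unique maximizer. Otherwise we give it the value $0$.

\subsection{Hypothesis testing for $\theta$}\label{sec:test}

Consider testing $\theta=\theta_0$ against larger values, at level $\alpha\in(0,1)$. The mean square (MS), Neyman--Pearson (NP) and pseudo-likelihood (PL) tests use the statistics
\[
n\bar X^2,\qquad \X^TQ_n\X,\qquad \hat\theta_n^{MPLE}
\]
respectively. Each rejects when its statistic exceeds the null $(1-\alpha)$ quantile. Any other threshold for which the size tends to $\alpha$ would do equally well. For fixed $h>0$, denote the limiting powers under $\P_{n,h}$ by $\beta_{MS},\beta_{NP},\beta_{PL}$. We write $\Psi_\zeta$ for the quantile function of a random variable $\zeta$, and $z_\alpha$ for the $(1-\alpha)$ quantile of $N(0,1)$.

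\subsection{Statement of main results}\label{sec:results}

Both theorems below are due to Xu and Mukherjee \cite{XM}.

\begin{defn}
Let $w(\theta,u):=u-\tanh(\theta u)$. For $\theta>0$ let $m(\theta)$ be the largest zero of $w(\theta,\cdot)$. As $w(\theta,\cdot)$ is odd, and strictly convex on $(0,\infty)$, its zeros are $0$ and $\pm m(\theta)$, and $m(\theta)>0$ exactly when $\theta>1$. In that case $\partial_uw(\theta,m(\theta))=1-\theta(1-m^2(\theta))>0$, and we set
\[
\sigma^2(\theta):=\frac{1-m^2(\theta)}{1-\theta(1-m^2(\theta))},\qquad R(\theta):=m^2(\theta)\sigma^2(\theta).
\]
Written without an argument, $m,\sigma^2,R$ are evaluated at $\theta_0$.
\end{defn}

\subsubsection{The low temperature regime}

\begin{thm}\label{thm:low}
Assume \eqref{eq:Q} and \eqref{eq:cut}, and let $\theta_0>1$.
\begin{enumerate}
\item[(a)] $\{\P_{n,h}\}_{h\in\R}\stackrel{\rm Exp}{\to}\{N(h,R^{-1})\}_{h\in\R}$.
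\item[(b)] Under $\P_{n,0}$ both estimators exist with probability tending to $1$, and
\[
\sqrt n(\hat\theta_n^{MLE}-\theta_0)\dto N(0,R^{-1}),\qquad \sqrt n(\hat\theta_n^{MPLE}-\theta_0)\dto N(0,R^{-1}).
\]
\item[(c)] For $h>0$ we have $\beta_{MS}=\beta_{NP}=\beta_{PL}=\P\big(N(0,1)>z_\alpha-h\sqrt R\big)$.
\end{enumerate}
\end{thm}

\subsubsection{The critical regime}

\begin{defn}
Let $\mathbb H_h$ be the law on $\R$ with density $\exp(-u^4/12+hu^2/2-F(h))$, where $F(h)$ is the log normalizing constant. Take $U_h\sim\mathbb H_h$, $W^*\sim N(0,2\kappa)$ and $Y_2,Y_3,\ldots\sim\chi_1^2$, all independent. Define
\[
S:=\sum_{j\ge2}\lambda_j(Y_j-1)-1+W^*,\qquad V_h:=\frac{U_h^2}3+\frac S{U_h^2}.
\]
The series converges in $L_2$ because $\sum_j\lambda_j^2<\infty$.
\end{defn}

\begin{thm}\label{thm:crit}
Assume \eqref{eq:Q} and \eqref{eq:cut}, and let $\theta_0=1$.
\begin{enumerate}
\item[(a)] $\{\P_{n,h}\}_{h\in\R}\stackrel{\rm Exp}{\to}\{\mathbb H_h\}_{h\in\R}$.
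\item[(b)] Under $\P_{n,0}$ both estimators exist with probability tending to $1$, and
\[
\P_{n,0}\big(\sqrt n(\hat\theta_n^{MLE}-1)\le s\big)\to\P(U_0^2\le\E U_s^2)\quad(s\in\R),\qquad
\sqrt n(\hat\theta_n^{MPLE}-1)\dto V_0 .
\]
\item[(c)] For $h>0$ we have
\[
\beta_{MS}=\beta_{NP}=2\P\big(U_h>\Psi_{U_0}(1-\alpha/2)\big),\qquad
\beta_{PL}=\P\big(V_h>\Psi_{V_0}(1-\alpha)\big).
\]
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{XM}, $V_h$ is defined with $S_1-T_1$ in place of $S$, where
\[
S_1=\sum_{j\ge2}\lambda_j\Big(\frac{Y_j}{1-\lambda_j}-1\Big)-1+\kappa+W^*,\qquad
T_1=\sum_{j\ge2}\frac{\lambda_j^2Y_j}{1-\lambda_j}+\kappa .
\]
Subtracting term by term gives $S_1-T_1=S$, so the statements agree.
\end{remark}

\subsection{Examples}\label{sec:ex}

The graph enters the limits only through $S$. For the complete graph, $\kappa=0$ and $S=-1$. Then $V_h$ is an increasing function of $U_h^2$, and the three tests have equal limiting power at criticality too. For the complete bipartite graph $K_{n/2,n/2}$, we have $\kappa=0$, and the only nonzero eigenvalue besides $\lambda_1$ is $\lambda_2=-1$. So $S=-Y_2$, and the critical pseudo-likelihood estimator carries noise that is independent of $U_h$.

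\subsection{Main contributions \& future scope}\label{sec:contrib}

Our contribution is the proof. The argument of \cite{XM} uses a Laplace analysis of the Curie--Weiss mixing variable, a moment method for quadratic forms in independent variables, uniform integrability of the likelihood ratio against the Curie--Weiss model, and an exponential tilt of the limit law. It takes the uniform integrability estimates and two bounds on the fields $t_j$ from \cite{DM}, and a consistency theorem from \cite{BM}. We need none of these steps. In their place are one inequality (Lemma \ref{lem:gauss}) and one identity (Lemma \ref{lem:ibp}), both proved in full below. Beyond textbook facts, we rely only on the convergence of graphon eigenvalues, which \cite{XM} also uses.

Two observations make this possible. First, a Gaussian comparison applied to the \emph{uncentered} spins, with variance $1/\theta$, gives the correct free energy at every temperature. The top eigenvalue makes the resulting determinant singular, but removing the singularity costs only a power of $n$. Second, integration by parts against $B(I-2isB)^{-1}\x$ gives a closed differential equation for the characteristic function of the quadratic form in the critical pseudo-likelihood score. Its solution exhibits the chi-squared terms, the Gaussian term and the independence from $U_h$ at once.

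The underlying techniques are known. Exchanging sub-Gaussian variables for Gaussian ones is a familiar route to Hanson--Wright type bounds. A sharp bound of this type for centered spins is a main tool of \cite{DM}, and that paper also contains Lemma \ref{lem:gauss} for $J=Q_n$ and fixed $\theta$. For $\theta>1$, the scalar inequality \eqref{eq:scalar} is a form of the Kearns--Saul inequality \cite{KS}. Lemma \ref{lem:ibp} is a variant of Callen's identity \cite{Cal}, and conditional centering is the basis of \cite{Cha,CJ,Deb}. Stein's method was applied to the magnetization in \cite{CS,DM,EL}, and the case $h=0$ of Lemma \ref{lem:limit}(a) is a result of \cite{DM}. The use of a differential equation for a characteristic function is Tikhomirov's method \cite{Tik}; see \cite{AMPS} for chi-squared type limits. From \cite{XM} we keep the matrix $B$, the expansion of the pseudo-likelihood score about $\bar X$, and the convexity argument for the MLE.

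It would be interesting to see how far the same two lemmas reach for irregular graphs, where the mean field optimizer is no longer constant.

\subsection{Outline}

Section \ref{sec:proofs} states two key lemmas and derives both theorems from them. The lemmas are proved in the appendix (section \ref{sec:app}).

\section{Proofs of main theorems}\label{sec:proofs}

From now on \eqref{eq:Q} and \eqref{eq:cut} hold, $\theta_0\ge1$ and $h\in\R$ are fixed, and $n$ is large. The following notation covers both regimes; we take $\operatorname{sgn}(0)=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \theta_0>1 & \theta_0=1\\ \hline
a_n & \sqrt n/(m\sigma^2) & n^{1/4}\\
\epsilon=\epsilon(\x) & \operatorname{sgn}(\bar x) & 1\\
p_h & \text{density of }N(h,R^{-1}) & \text{density of }\mathbb H_h\\
v_h(u) & R(u-h) & u^3/3-hu\\
\tau(u) & Ru & u^2/2\\
\Lambda(h) & Rh^2/2 & F(h)-F(0)
\end{array}
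\]
In both columns $v_h=-p_h'/p_h$ and $p_h=e^{h\tau-\Lambda(h)}p_0$. In both regimes we let $U_h$ denote a variable with density $p_h$. Define the statistics
\[
M_n:=a_n(\epsilon\bar x-m),\qquad D_n:=\x^T(B-B^2)\x,\qquad \Delta_n:=\frac{\x^TQ_n\x-nm^2}{2\sqrt n}.
\]

The first lemma gives rough bounds, in which logarithms may be wasted.

\begin{lem}\label{lem:good}
Let $G_n$ be the set of $\x\in\{-1,1\}^n$ for which
\[
|\x^TB\x|\le\log^2n,\qquad n\max_j(B\x)_j^2\le\log^2n,\qquad |\Delta_n|\le\log^2n .
\]
Then $\P_{n,h}(G_n^c)=O(n^{-k})$ for every $k$.
\end{lem}

The second lemma gives the limit laws.

\begin{lem}\label{lem:limit}
The following hold under $\P_{n,h}$.
\begin{enumerate}
\item[(a)] $M_n\dto U_h$.
\item[(b)] If $\theta_0=1$, then $(M_n,D_n)\dto(U_h,S)$, where $U_h$ and $S$ are independent.
\end{enumerate}
\end{lem}

We write $\tO(c_n)$ for a function of $\x$ whose modulus is at most $Cc_n(\log n)^C$ on $G_n$. The constant $C$ is free of $n$, of the spin index $j$, and of the parameter $s$ when $s$ stays in a bounded set. By Lemma \ref{lem:good}, a term $\tO(n^{-c})$ with $c>0$ is $o_p(1)$. If it is also bounded on all of $\{-1,1\}^n$ by a power of $n$, then its expectation tends to $0$.

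Since $\x^TQ_n\x=n\bar x^2+\x^TB\x$ and $t_j=\bar x+(B\x)_j$, the definition of $G_n$ gives
\begin{equation}\label{eq:basic}
\bar x^2=m^2+\tO(n^{-1/2}),\qquad M_n=\tO(1),\qquad t_j-\bar x=\tO(n^{-1/2}),\qquad\sum_j(t_j-\bar x)=0 .
\end{equation}
We will also use the expansion
\begin{equation}\label{eq:drift}
\frac n{a_n}\,\epsilon\,w(\theta_{n,s},\bar x)=\frac n{a_n}\,w\Big(\theta_0+\frac s{\sqrt n},\,m+\frac{M_n}{a_n}\Big)=(1-m^2)\,v_s(M_n)+\tO(n^{-1/2}).
\end{equation}
For $\theta_0>1$ this is Taylor's formula at $(\theta_0,m)$, where $w=0$, $\partial_uw=(1-m^2)/\sigma^2$ and $\partial_\theta w=-m(1-m^2)$. For $\theta_0=1$ it follows from $w(\theta,u)=(1-\theta)u+\theta^3u^3/3+O(|u|^5)$.

\subsection{Proof of Theorems \ref{thm:low} and \ref{thm:crit}}

\noindent\textbf{\textit{Part (a):}}
By the two lemmas, under every $\P_{n,h}$ we have
\begin{equation}\label{eq:Delta}
\Delta_n=\frac{\sqrt n}2(\bar X^2-m^2)+o_p(1)=\tau(M_n)+o_p(1)\dto\tau(U_h).
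\end{equation}
Also $d\P_{n,h}/d\P_{n,0}=e^{h\Delta_n-\Lambda_n(h)}$, where $\Lambda_n(h):=\log\E_{n,0}e^{h\Delta_n}$. The functions $e^{-y^2}$ and $e^{hy-y^2}$ are bounded and continuous, so \eqref{eq:Delta} gives
\begin{equation}\label{eq:Lambda}
e^{\Lambda_n(h)}=\frac{\E_{n,0}\,e^{h\Delta_n-\Delta_n^2}}{\E_{n,h}\,e^{-\Delta_n^2}}\to
\frac{\E\,e^{h\tau(U_0)-\tau(U_0)^2}}{\E\,e^{-\tau(U_h)^2}}=e^{\Lambda(h)} .
\end{equation}
Hence under $\P_{n,h_0}$, jointly for finitely many $h$,
\[
\frac{d\P_{n,h}}{d\P_{n,h_0}}=e^{(h-h_0)\Delta_n-\Lambda_n(h)+\Lambda_n(h_0)}\dto
e^{(h-h_0)\tau(U_{h_0})-\Lambda(h)+\Lambda(h_0)}=\frac{p_h}{p_{h_0}}(U_{h_0}).
\]
This is part (a) of both theorems.

\medskip
\noindent\textbf{\textit{Part (b):}}
We use the usual argument for monotone estimating equations. Let $\ell_n$ be random continuous functions on $\R$, each realization of which is strictly decreasing or identically zero. Suppose that for each $s$, $\ell_n(s)$ converges in distribution to a variable with the same sign as $V-s$, where $V$ is real valued and has no atoms. Then
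\[
\P(\ell_n(s)<0)\to\P(V<s),\qquad \P(\ell_n(s)>0)\to\P(V>s).
\]
Taking $|s|$ large shows that $\ell_n$ changes sign, and so has a unique zero, with probability tending to $1$. That zero is less than $s$ exactly when $\ell_n(s)<0$. Hence it converges in distribution to $V$.

\begin{itemize}
\item \textbf{MLE.} In the local parameter $s=\sqrt n(\theta-\theta_0)$, the score is $\Delta_n-\Lambda_n'(s)$. It is strictly decreasing, because $\Delta_n$ is not constant. The convex functions $\Lambda_n$ converge pointwise to the smooth function $\Lambda$ by \eqref{eq:Lambda}, so $\Lambda_n'(s)\to\Lambda'(s)$. Under $\P_{n,0}$ the score therefore converges in distribution to $\tau(U_0)-\Lambda'(s)$, and we may take $V=(\Lambda')^{-1}(\tau(U_0))$.

If $\theta_0>1$, then $V=U_0\sim N(0,R^{-1})$. If $\theta_0=1$, then $\Lambda'(s)=\E U_s^2/2$ is the mean map of an exponential family with parameter space $\R$, whose sufficient statistic has support $[0,\infty)$. So $\Lambda'$ is an increasing bijection from $\R$ onto $(0,\infty)$. Thus $V$ is well defined, has no atoms, and satisfies $\P(V\le s)=\P(U_0^2\le\E U_s^2)$.

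\item \textbf{MPLE.} We work under $\P_{n,h}$, since part (c) needs this. The score at $\theta_{n,s}$ is
\[
L_n(s):=\x^TQ_n\x-\sum_jq(t_j),\qquad q(t):=t\tanh(\theta_{n,s}t).
\]
It is strictly decreasing in $s$ unless all $t_j$ vanish, in which case it is identically zero. Expanding $q$ to second order about $\bar x$ and using \eqref{eq:basic}, we get
\[
L_n(s)=n\bar x\,w(\theta_{n,s},\bar x)+\x^TB\x-\tfrac12q''(\bar x)\,\x^TB^2\x+\tO(n^{-1/2}).
\]
Both quadratic forms are $\tO(1)$. By \eqref{eq:drift}, the first term equals
\[
(a_nm+M_n)\big[(1-m^2)v_s(M_n)+\tO(n^{-1/2})\big].
\]
If $\theta_0>1$, it follows that $L_n(s)/a_n\dto m(1-m^2)R\,(U_h-s)$. If $\theta_0=1$, then $m=0$ and $q''(\bar x)=2+\tO(n^{-1/4})$, so
\[
L_n(s)=M_nv_s(M_n)+D_n+o_p(1)\dto\frac{U_h^4}3-sU_h^2+S=U_h^2\,(V_h-s).
\]
The variable $V_h$ has no atoms: given $S$, at most four values of $U_h$ solve $V_h=s$. We conclude that under $\P_{n,h}$ the MPLE exists with probability tending to $1$, and
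\begin{equation}\label{eq:mple}
\sqrt n(\hat\theta_n^{MPLE}-\theta_0)\dto
\begin{cases}U_h\sim N(h,R^{-1})&\text{if }\theta_0>1,\\ V_h&\text{if }\theta_0=1.\end{cases}
\end{equation}
\end{itemize}

\noindent\textbf{\textit{Part (c):}}
By \eqref{eq:Delta} and \eqref{eq:mple}, each test statistic, after an increasing affine map free of $h$, has a limit $\zeta_h$ under $\P_{n,h}$. For the MS and NP tests $\zeta_h=\tau(U_h)$, and for the PL test $\zeta_h$ is the limit in \eqref{eq:mple}. In every case $\zeta_h$ has no atoms. Its law is absolutely continuous with respect to that of $\zeta_0$, because $p_0>0$.

Since $\zeta_0$ has no atoms, the size tends to $\alpha$. So the rescaled thresholds are bounded, and each of their limit points $c$ satisfies $\P(\zeta_0>c)=\alpha$. The interval between $c$ and $\Psi_{\zeta_0}(1-\alpha)$ is then null for $\zeta_0$, and hence for $\zeta_h$. Thus the power converges to
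\[
\P\big(\zeta_h>\Psi_{\zeta_0}(1-\alpha)\big).
\]
If $\theta_0>1$, this is $\P(U_h>z_\alpha/\sqrt R)$ for all three tests. If $\theta_0=1$, it is $\P(|U_h|>\Psi_{U_0}(1-\alpha/2))$ for the MS and NP tests, and $\P(V_h>\Psi_{V_0}(1-\alpha))$ for the PL test. As $\mathbb H_h$ is symmetric, these are the stated values. \qed

\begin{thebibliography}{99}\small
\bibitem{AMPS} B. Arras, G. Mijoule, G. Poly and Y. Swan (2016). A new approach to the Stein--Tikhomirov method: with applications to the second Wiener chaos and Dickman convergence. arXiv:1605.06819.
\bibitem{Bes} J. Besag (1975). Statistical analysis of non-lattice data. \emph{The Statistician} 24, 179--195.
\bibitem{BM} B. B. Bhattacharya and Sumit Mukherjee (2018). Inference in Ising models. \emph{Bernoulli} 24, 493--525.
\bibitem{Cal} H. B. Callen (1963). A note on Green functions and the Ising model. \emph{Phys. Lett.} 4, 161.
\bibitem{Cha} S. Chatterjee (2007). Estimation in spin glasses: a first step. \emph{Ann. Statist.} 35, 1931--1946.
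\bibitem{CS} S. Chatterjee and Q.-M. Shao (2011). Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model. \emph{Ann. Appl. Probab.} 21, 464--483.
\bibitem{CG} F. Comets and B. Gidas (1991). Asymptotics of maximum likelihood estimators for the Curie--Weiss model. \emph{Ann. Statist.} 19, 557--578.
\bibitem{CJ} F. Comets and M. Jan\v zura (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{J. Appl. Probab.} 35, 608--621.
\bibitem{Deb} N. Deb (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.
\bibitem{DM} N. Deb and Sumit Mukherjee (2023). Fluctuations in mean-field Ising models. \emph{Ann. Appl. Probab.} 33, 1961--2003.
\bibitem{EL} P. Eichelsbacher and M. L\"owe (2010). Stein's method for dependent random variables occurring in statistical mechanics. \emph{Electron. J. Probab.} 15, 962--988.
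\bibitem{KS} M. Kearns and L. Saul (1998). Large deviation methods for approximate probabilistic inference. \emph{Proc. 14th Conference on Uncertainty in Artificial Intelligence}, 311--319.
\bibitem{Lov} L. Lov\'asz (2012). \emph{Large Networks and Graph Limits}. American Mathematical Society.
\bibitem{MBCB} Somabha Mukherjee, S. Bhowal, A. Chatterjee and B. B. Bhattacharya (2026). Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments. arXiv:2606.07065.
\bibitem{Tik} A. N. Tikhomirov (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.
\bibitem{vdV} A. W. van der Vaart (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem{XM} Y. Xu and Sumit Mukherjee (2023). Inference in Ising models on dense regular graphs. \emph{Ann. Statist.} 51, 1183--1206. arXiv:2210.13178.
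\end{thebibliography}

\section{Appendix}\label{sec:app}

Section \ref{sec:tools} proves the Gaussian bound and the integration by parts formula. The first gives Lemma \ref{lem:good} (section \ref{sec:good}), and the second gives Lemma \ref{lem:limit} (section \ref{sec:limit}).

\subsection{Two auxiliary lemmas}\label{sec:tools}

For $\theta>0$ define the mean field free energy
\[
\psi(\theta):=\max_{u\in\R}\Big\{\log\big(2\cosh(\theta u)\big)-\frac{\theta u^2}2\Big\}.
\]
The expression in braces has $u$-derivative $-\theta w(\theta,u)$. So the maximum is attained at $\pm m(\theta)$, and differentiating in $\theta$ at the maximizer gives $\psi'(\theta)=m^2(\theta)/2$. For $\theta\ge1$, the power series of $\tanh^{-1}$ turns the fixed point equation into
\[
\theta=1+\frac{m^2(\theta)}3+\frac{m^4(\theta)}5+\cdots .
\]
Hence $m^2(\cdot)$ is $3$-Lipschitz on $[1,\infty)$. It vanishes on $(0,1]$, and therefore
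\begin{equation}\label{eq:psi}
\psi(\theta)=\psi(\theta_0)+\frac{m^2}2(\theta-\theta_0)+O\big((\theta-\theta_0)^2\big).
\end{equation}

\begin{lem}\label{lem:gauss}
Let $K\ge1$, $0<\theta\le K$ and $n>2K$. Let $J$ be symmetric, with $J\preceq I$ and $|J(j,k)|\le K/n$ for all $j,k$. Then, with $C$ depending only on $K$,
\[
Z_n(\theta,J)\le n\psi(\theta)+C\log n,\qquad Z_n(\theta,Q_n)\ge n\psi(\theta).
\]
\end{lem}

\begin{proof}
Obtain $J'$ from $J$ by setting the diagonal to zero and multiplying by $1-2K/n$. Then
\[
J'\preceq\Big(1-\frac{2K}n\Big)\Big(1+\frac Kn\Big)I\preceq\Big(1-\frac1n\Big)I,
\]
and $|\x^T(J-J')\x|\le K+2K^2$ on $\{-1,1\}^n$. So it suffices to prove the upper bound for $J'$.

Let $\eta=(\eta_1,\dots,\eta_n)$ be a standard Gaussian vector. Taking $u=y/\theta$ in the definition of $\psi$ gives, for all real $y$,
\begin{equation}\label{eq:scalar}
\sum_{x=\pm1}e^{xy}\le e^{\psi(\theta)+y^2/(2\theta)}=e^{\psi(\theta)}\,\E e^{y\eta_1/\sqrt\theta}.
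\end{equation}
As $J'$ has zero diagonal, $\x^TJ'\x$ is affine in each coordinate. We may thus use \eqref{eq:scalar} to replace $x_j$ by $\eta_j/\sqrt\theta$, one coordinate at a time. This yields
\[
e^{Z_n(\theta,J')}\le e^{n\psi(\theta)}\,\E e^{\frac12\eta^TJ'\eta}=e^{n\psi(\theta)}\det(I-J')^{-1/2}.
\]
The eigenvalues $\mu_j$ of $J'$ satisfy $\sum_j\mu_j=0$ and $\sum_j\mu_j^2\le K^2$. Hence
\[
-\log\det(I-J')=\sum_j\big[-\log(1-\mu_j)-\mu_j\big]\le K^2+4K^2\log n .
\]
Indeed, a term with $\mu_j\le1/2$ is at most $\mu_j^2$. There are at most $4K^2$ other terms, and each is at most $\log n$. This proves the upper bound.

For the lower bound put $u=m(\theta)$ and $\pi(\x):=\prod_je^{\theta ux_j}/(2\cosh(\theta u))$. Under $\pi$ the spins are independent with mean $u$. Jensen's inequality gives
\[
Z_n(\theta,Q_n)\ge\E_\pi\Big[\frac\theta2\X^TQ_n\X-\log\pi(\X)\Big]=n\Big[\frac{\theta u^2}2-\theta u^2+\log\big(2\cosh(\theta u)\big)\Big]=n\psi(\theta).\qedhere
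\]
\end{proof}

Let $\x^{(j)}$ denote $\x$ with its $j$th spin flipped. For $\phi:\{-1,1\}^n\to\mathbb C$ set
\[
\partial_j\phi(\x):=\frac{x_j}2\big[\phi(\x)-\phi(\x^{(j)})\big].
\]

\begin{lem}\label{lem:ibp}
Let $\xi_j:=x_j-\tanh(\theta t_j)$. For any functions $\phi_1,\dots,\phi_n$ on $\{-1,1\}^n$, under $\P_{\theta,Q_n}$ we have
\[
\E\sum_j\xi_j\phi_j=\E\sum_j\sech^2(\theta t_j)\,\partial_j\phi_j .
\]
\end{lem}

\begin{proof}
Condition on all spins except the $j$th. Then $t_j$ is fixed, and $X_j$ has mean $\tanh(\theta t_j)$ and variance $\sech^2(\theta t_j)$. The function $\phi_j$ is affine in $X_j$, with slope $\partial_j\phi_j$. So the $j$th terms on the two sides have the same conditional expectation.
\end{proof}

\subsection{Proof of Lemma \ref{lem:good}}\label{sec:good}

Write $\theta=\theta_{n,h}$, and let $b_1,\dots,b_n$ be the columns of $B$. Let $H$ be any one of the matrices
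\[
B,\quad -B,\quad nb_1b_1^T,\ \dots,\ nb_nb_n^T .
\]
Then $H\one=0$. The entries of $H$ have modulus at most $C_w^2/n$, so its operator norm is at most $C_w^2$. Put $\delta:=(1-\rho)/C_w^2$. The matrix $Q_n+\delta H$ fixes $\one$ and agrees with $B+\delta H$ on $\one^\perp$. So $Q_n+\delta H\preceq I$ by \eqref{eq:gap}, and Lemma \ref{lem:gauss} gives
\[
\log\E_{n,h}\,e^{\frac{\theta\delta}2\X^TH\X}=Z_n(\theta,Q_n+\delta H)-Z_n(\theta,Q_n)\le C\log n,
\]
with the same $C$ for every $H$. Next, Lemma \ref{lem:gauss} with $J=Q_n$, together with \eqref{eq:psi}, gives
\[
\log\E_{n,h}\,e^{\pm\Delta_n}=Z_n(\theta_{n,h\pm1},Q_n)-Z_n(\theta_{n,h},Q_n)\mp\frac{\sqrt n\,m^2}2\le C\log n
\]
after enlarging $C$. Since $\x^T(nb_jb_j^T)\x=n(B\x)_j^2$, Markov's inequality and a union bound yield
\[
\P_{n,h}(G_n^c)\le(n+4)\,n^Ce^{-c\log^2n}
\]
for some $c>0$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}\label{sec:limit}

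Again write $\theta=\theta_{n,h}$. By \eqref{eq:basic}, we have $|t_j|=m+\tO(n^{-1/2})$ if $\theta_0>1$, and $t_j^2=\tO(n^{-1/2})$ if $\theta_0=1$. In both cases
\begin{equation}\label{eq:sech}
\sech^2(\theta t_j)=1-m^2+\tO(n^{-1/2}).
\end{equation}
Every function of $\x$ below is bounded on $\{-1,1\}^n$ by a power of $n$. By Lemma \ref{lem:good}, the set $G_n^c$ therefore contributes $o(1)$ to each expectation.

\medskip
\noindent\textbf{\textit{Part (a):}}
Fix a smooth compactly supported $\omega:\R\to\R$, and put
\[
g(u):=\frac1{p_h(u)}\int_{-\infty}^u\big[\omega(y)-\E\omega(U_h)\big]p_h(y)\,dy .
\]
This function solves Stein's equation
\[
g'-v_hg=\omega-\E\omega(U_h).
\]
As $u\to\pm\infty$ we have $|v_h(u)|\to\infty$, so $g(u)\to0$ by l'H\^opital's rule. Thus $g$ is bounded, and the equation shows that $g'$ and $g''$ grow at most polynomially.

We apply Lemma \ref{lem:ibp} with every $\phi_j$ equal to $\phi:=\epsilon\,g(M_n)/a_n$. Expanding $\tanh(\theta t_j)$ about $\bar x$ and using \eqref{eq:basic} gives $\sum_j\xi_j=n\,w(\theta,\bar x)+\tO(1)$. So by \eqref{eq:drift},
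\[
\sum_j\xi_j\phi=(1-m^2)\,v_h(M_n)g(M_n)+\tO(n^{-1/4}).
\]
For $\x\in G_n$, flipping one spin does not change $\epsilon$, since $|\bar x|\ge m/2$ when $\theta_0>1$. Flipping the $j$th spin thus changes $M_n$ by $-2\epsilon x_ja_n/n$, and so $\partial_j\phi=g'(M_n)/n+\tO(n^{-3/2})$. By \eqref{eq:sech},
\[
\sum_j\sech^2(\theta t_j)\,\partial_j\phi=(1-m^2)\,g'(M_n)+\tO(n^{-1/2}).
\]
The last two displays have equal expectations, and $m<1$. Therefore
\[
\E_{n,h}\,\omega(M_n)-\E\omega(U_h)=\E_{n,h}\big[g'(M_n)-v_h(M_n)g(M_n)\big]\to0 .
\]
Since $\omega$ was arbitrary and $p_h$ is a probability density, $M_n\dto U_h$.

\medskip
\noindent\textbf{\textit{Part (b):}}
Now $\theta_0=1$ and $m=0$. Fix $r\in\R$, and for $s$ in a bounded interval containing $0$ set
\[
\Phi:=e^{irM_n+isD_n},\qquad\varphi_n(s):=\E_{n,h}\Phi,\qquad A:=B-B^2,\qquad\Gamma=\Gamma_s:=B(I-2isB)^{-1}.
\]
Thus $D_n=\x^TA\x$. The matrix $\Gamma$ is chosen so that
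\begin{equation}\label{eq:algebra}
(I-B-2isA)\,\Gamma=(I-B)(I-2isB)\,\Gamma=A .
\end{equation}
Both $A$ and $\Gamma$ have the form $B+BNB$ with $N$ of bounded operator norm, namely $N=-I$ and $N=2is(I-2isB)^{-1}$. Since $\|b_j\|_2\le C_w/\sqrt n$ and $\|B\x\|_2=\tO(1)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:entries}
A(j,j),\ \Gamma(j,j)=O(n^{-1}),\qquad (A\x)_j,\ (\Gamma\x)_j=\tO(n^{-1/2}).
\end{equation}

We apply Lemma \ref{lem:ibp} with $\phi_j:=(\Gamma\x)_j\Phi$, and begin with the left side. Between $\bar x$ and $t_j$, the function $u\mapsto\tanh(\theta u)$ has derivative $1+\tO(n^{-1/2})$. Hence
\[
\xi_j=x_j-\tanh(\theta\bar x)-(B\x)_j+\tO(n^{-1}).
\]
As $\one^T\Gamma=0$, the term $\tanh(\theta\bar x)$ drops out on summing, and
\begin{equation}\label{eq:left}
\sum_j\xi_j\phi_j=\Phi\;\x^T(I-B)\Gamma\x+\tO(n^{-1/2}).
\end{equation}

For the right side, note that flipping the $j$th spin changes $M_n$ by $O(n^{-3/4})$, and changes $D_n$ by $-4x_j(A\x)_j+4A(j,j)$. By \eqref{eq:entries},
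\[
\Phi(\x^{(j)})=\Phi(\x)\big[1-4is\,x_j(A\x)_j+\tO(n^{-3/4})\big],
\]
and therefore
\[
\partial_j\phi_j=\Gamma(j,j)\,\Phi(\x^{(j)})+(\Gamma\x)_j\,\partial_j\Phi
=\Phi\big[\Gamma(j,j)+2is(A\x)_j(\Gamma\x)_j\big]+\tO(n^{-5/4}).
\]
The last bracket is $\tO(n^{-1})$, so \eqref{eq:sech} gives
\begin{equation}\label{eq:right}
\sum_j\sech^2(\theta t_j)\,\partial_j\phi_j=\Phi\big[\tr\Gamma+2is\,\x^TA\Gamma\x\big]+\tO(n^{-1/4}).
\end{equation}

Equating the expectations of \eqref{eq:left} and \eqref{eq:right}, and using \eqref{eq:algebra}, we get $\E_{n,h}[D_n\Phi]=\tr(\Gamma)\,\E_{n,h}\Phi+o(1)$. In other words,
\begin{equation}\label{eq:ode}
\varphi_n'(s)=i\tr(\Gamma_s)\,\varphi_n(s)+o(1),\qquad\text{uniformly for bounded }s .
\end{equation}

It remains to solve this equation. We have $\tr B=-1$ and
\[
\tr B^2=\|Q_n\|_F^2-1\to\kappa+\sum_{j\ge2}\lambda_j^2 .
\]
Write $\Gamma_s=B+2isB^2-4s^2B^3(I-2isB)^{-1}$, and apply \eqref{eq:spec} to the last term. This shows that
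\[
\tr\Gamma_s\to c(s):=-1+2is\kappa+\sum_{j\ge2}\Big(\frac{\lambda_j}{1-2is\lambda_j}-\lambda_j\Big).
\]
The same decomposition bounds $\tr\Gamma_s$ uniformly in $n$ and in bounded $s$. Also $\varphi_n(0)\to\E e^{irU_h}$ by part (a). Integrating the linear equation \eqref{eq:ode}, and then using bounded convergence, we obtain
\[
\varphi_n(s)=\varphi_n(0)\exp\Big(i\int_0^s\tr\Gamma_u\,du\Big)+o(1)\to\E e^{irU_h}\,\exp\Big(i\int_0^sc(u)\,du\Big).
\]
Finally,
\[
\exp\Big(i\int_0^sc(u)\,du\Big)=e^{-is-\kappa s^2}\prod_{j\ge2}\frac{e^{-is\lambda_j}}{\sqrt{1-2is\lambda_j}}=\E e^{isS}.
\]
So $\E_{n,h}\,e^{irM_n+isD_n}\to\E e^{irU_h}\,\E e^{isS}$ for all real $r$ and $s$. L\'evy's continuity theorem completes the proof. \qed

\end{document}
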